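\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,booktabs,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\cost}{cost}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Color representations of the Ising model on $\Z^d$\\ with an external field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steif and Tykesson asked whether the Ising model remains a generalized divide and color model when an external field is added. We show that on $\Z^d$, $d\ge2$, the answer depends on the temperature. For every $h\neq0$, the model has a color representation at all sufficiently high temperatures. In contrast, there is $\beta_1<\beta_c$ such that for each $\beta\ge\beta_1$ it has no color representation when $h\ne0$ is small. The low temperature plus state has none either. The existence result extends to all finite graphs of bounded degree in which every path of length two lies in a short cycle, uniformly in the size of the graph.
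\end{abstract}

\section{Introduction}

The Ising model without an external field can be sampled by choosing a random partition of the vertices and then tossing one fair coin for each partition element~\cite{fk,es}. Steif and Tykesson~\cite{st} initiated the study of all processes which arise in this way from a possibly biased coin.

\begin{definition}
Let $S$ be finite or countable, let $\mu$ be a probability measure on the partitions of $S$, and let $p\in(0,1)$. Sample a partition from $\mu$. Independently for each partition element, give all of its points the value $1$ with probability $p$, and the value $0$ otherwise. The resulting law $\Phi_p(\mu)$ on $\{0,1\}^S$ is a \emph{generalized divide and color model}, and $\mu$ is a \emph{color representation} of it with parameter $p$.
\end{definition}

On a finite graph $G=(V,E)$, the Ising model with interaction parameter $\beta>0$ and external fields $(h_x)_{x\in V}$ gives $\sigma\in\{0,1\}^V$ a probability proportional to
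\[
\exp\Bigl(\beta\sum_{\{x,y\}\in E}(2\sigma_x-1)(2\sigma_y-1)+\sum_{x\in V}h_x(2\sigma_x-1)\Bigr).
\]
On $\Z^d$ with a constant field $h\ne0$ there is a unique Gibbs measure (see \cite[Chapter~3]{fv}), which we denote by $\nu_{d,\beta,h}$. We let $\beta_c$ be the critical value of $\beta$ at $h=0$.

In \cite[Section~7]{st}, the authors asked whether the Ising model has a color representation when $h\neq0$. The known graphical representations in a field~\cite{cmr,bbck} do not answer this, since they do not color the partition elements in an i.i.d.\ manner. Forsstr\"om and Steif~\cite{fs} determined the range of the linear extension of $\Phi_p$. Their result shows that a signed solution always exists on a finite graph with equal marginals $p\ne1/2$, so the issue is non-negativity. Forsstr\"om~\cite{f} studied this issue on complete graphs. She gave an exact criterion on four vertices, and proved existence for large $h$ when the number of vertices is fixed. She also proved non-existence for small $h$ in large critical and supercritical Curie--Weiss models. To our knowledge, the question had not been decided on $\Z^d$, $d\ge2$, for any $\beta>0$ and $h\ne0$. For the related notion of Poisson representability, see~\cite{fgs,bf}.

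Our main result is that a color representation exists at high temperature, whatever the field.

\begin{theorem}\label{thm:lattice}
For each $d\ge2$ there is $A<\infty$ such that $\nu_{d,\beta,h}$ has a translation invariant color representation whenever $h\ne0$ and $0<\beta\le e^{-A(1+|h|)}$.
\end{theorem}

This is a consequence of a statement about finite graphs. A generalized divide and color model has equal marginals. For any $G$, $\beta$ and $p$, strict convexity of the logarithm of the partition function shows that exactly one choice of fields gives $\sigma_x$ mean $p$ for every $x$. We call the resulting measure the \emph{Ising model with marginals $p$}.

\begin{theorem}\label{thm:finite}
For all $\Delta,\ell\ge3$ there is $A<\infty$ with the following property. Let $G$ be a finite graph with degrees at most $\Delta$, in which every path with two edges is contained in a cycle of length at most $\ell$. Let $\delta\in(0,1/2]$, $p\in[\delta,1-\delta]$ and $0<\beta\le\delta^A$. Then the Ising model on $G$ with interaction parameter $\beta$ and marginals $p$ has a color representation.
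\end{theorem}

Our next result shows that a restriction on the temperature is needed.

\begin{theorem}\label{thm:necessary}
Let $\nu$ be a Gibbs measure for the Ising model on $\Z^d$ with $\beta>0$ and $h\ge0$. If $\nu$ has a color representation with parameter $p\ge1/2$, then
\[
\frac{2p-1}{p}\le e^{4d\beta}\bigl(1-e^{-2h}\bigr).
\]
\end{theorem}

\begin{corollary}\label{cor:no}
Let $d\ge2$.
\begin{enumerate}[(i)]
\item There is $\beta_1<\beta_c$ such that, for each $\beta\ge\beta_1$, the measure $\nu_{d,\beta,h}$ has no color representation for any sufficiently small $h\neq0$.
\item If $h=0$ and $\beta>\beta_c$, then the plus state has no color representation.
\end{enumerate}
\end{corollary}

Thus, for each small $h\ne0$, the Ising model on $\Z^d$ is a generalized divide and color model when $\beta$ is small, but not when $\beta=\beta_1$. The property is already lost at a point inside the high temperature phase $\beta<\beta_c$. We do not determine the whole phase diagram. In particular, we do not know whether the bound on $\beta$ in Theorem~\ref{thm:lattice} can be made independent of $h$, or what happens for fixed $\beta$ and large $h$.

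The proof of Theorem~\ref{thm:finite} starts from a signed solution, given by a version of the classical expansion in $2$-connected graphs (see e.g.~\cite{domb}) at fixed marginals. The coefficients of this solution are hard to control when the open edges almost close a long cycle. We show that in exactly this situation the same function of the spins can be produced with a positive fraction fewer open edges. We therefore rewrite all such terms. The total coefficient of each surviving term is then the partition function of a dilute polymer gas, and hence positive. One step, the grouping of rewritings according to their size, is in the spirit of multiscale arguments such as~\cite{gacs}.

Section~\ref{sec:background} fixes the notation. In Section~\ref{sec:smallh} we prove Theorem~\ref{thm:necessary} and Corollary~\ref{cor:no}, and in Section~\ref{sec:smallbeta} we prove Theorems~\ref{thm:finite} and~\ref{thm:lattice}. The technical lemmas used there are collected in Section~\ref{sec:technical}.

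\section{Background and notation}\label{sec:background}

\subsection{General notation}

We write $q\coloneqq1-p$. A subgraph $H$ of $G$ is identified with its set of edges, so $|H|$ is the number of edges, and $V(H)$ is its set of vertices. A $2$-connected graph has at least three vertices. The \emph{blocks} of a graph are its bridges and its maximal $2$-connected subgraphs.

In the setting of Theorem~\ref{thm:finite}, the letter $C$ denotes a number which may change from line to line and is at most $\delta^{-A'}$, for some $A'$ depending only on $\Delta$ and $\ell$. Each vertex of $G$ lies in at most $C^k$ connected subgraphs with at most $k$ vertices.

\subsection{Densities of colorings}

Let $p\in[\delta,1-\delta]$ and $p\ne1/2$. All densities are taken with respect to the product measure with parameter $p$. Define
\[
\xi_x\coloneqq\frac{\sigma_x-p}{\sqrt{pq}},\qquad s\coloneqq\frac{q-p}{\sqrt{pq}},\qquad u_{xy}\coloneqq\xi_x\xi_y,\qquad \xi_B\coloneqq\prod_{x\in B}\xi_x .
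\]
The functions $\xi_B$ are orthonormal, $0<|s|\le1/\delta$, and
\begin{equation}\label{eq:square}
\xi_x^2=1+s\xi_x .
\end{equation}
For a partition $\pi$ of $U\subseteq V$, let $c_\pi$ be the density of $\Phi_p(\delta_\pi)$. Adding singletons to $\pi$ does not change this function. The partition which only joins $x$ and $y$ has density $c_{xy}=1+u_{xy}$. If $\pi$ and $\pi'$ are partitions of sets with at most one common point, then
\begin{equation}\label{eq:glue}
c_\pi c_{\pi'}=c_{\pi\vee\pi'}.
\end{equation}
In particular, for a forest $F$, the function $c_F\coloneqq\prod_{e\in F}c_e$ is the density associated to the partition into components of $F$.

To get estimates which are uniform as $p\to1/2$, put $\psi_B\coloneqq\xi_B$ when $|B|$ is even and $\psi_B\coloneqq s\xi_B$ when $|B|$ is odd. Let
\[
\cR(U)\coloneqq\operatorname{span}\{\psi_B\colon B\subseteq U,\ |B|\neq1\},
\]
and let $\|f\|$ be the sum of the absolute values of the coefficients of $f\in\cR(U)$ in this basis. A probability density on $\{0,1\}^U$ belongs to $\cR(U)$ exactly when all its marginals are $p$. (This space is the range found in~\cite{fs}.) If $|B|,|B'|\neq1$ and $|B\cap B'|\le1$, then by \eqref{eq:square}, $\psi_B\psi_{B'}$ is a combination of at most two basis elements, with coefficients in $\{1,s^2\}$. Hence, if $|U\cap U'|\le1$,
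\begin{equation}\label{eq:product}
f\in\cR(U),\ g\in\cR(U')\quad\Longrightarrow\quad fg\in\cR(U\cup U'),\quad\|fg\|\le C\|f\|\|g\|.
\end{equation}
It follows that $\|c_\pi\|\le C^{|U|}$ for every partition $\pi$ of $U$.

\subsection{Polymer partition functions}

We will use the following criterion of Koteck\'y and Preiss~\cite{kp}. Consider a finite set of polymers $\gamma$ with complex weights $z(\gamma)$ and a symmetric, reflexive incompatibility relation $\not\sim$. Suppose that there are numbers $a(\gamma)>0$ such that
\begin{equation}\label{eq:kp}
\sum_{\gamma'\not\sim\gamma}|z(\gamma')|e^{a(\gamma')}\le a(\gamma)\quad\text{for all }\gamma.
\end{equation}
Then the sum of $\prod z(\gamma)$ over all families of pairwise compatible polymers is nonzero. If the weights are real, applying this to $tz$ for $t\in[0,1]$ shows that the sum is positive.

\section{Color representations for small $h$}\label{sec:smallh}

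\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
Let $\Lambda$ be a box, let $\pi_1,\dots,\pi_N$ be the elements of the random partition restricted to $\Lambda$, and put $t\coloneqq1-q/p\in[0,1)$. Since $q+pt=p$,
\[
\E_\nu\Bigl[t^{\sum_{x\in\Lambda}\sigma_x}\Bigr]=\E\prod_{i=1}^N\bigl(q+pt^{|\pi_i|}\bigr)\le\E\bigl[p^N\bigr]=\nu(\sigma|_\Lambda\equiv1).
\]
Whatever the other spins are, changing one spin from $0$ to $1$ multiplies the Gibbs weight by at least $e^{2h-4d\beta}$. The left hand side is therefore at least
\[
\nu(\sigma|_\Lambda\equiv0)\bigl(1+te^{2h-4d\beta}\bigr)^{|\Lambda|}.
\]
The right hand side is at most $\nu(\sigma|_\Lambda\equiv0)\,e^{2h|\Lambda|+2\beta|\partial\Lambda|}$, where $\partial\Lambda$ is the edge boundary. Letting $\Lambda\uparrow\Z^d$ gives $1+te^{2h-4d\beta}\le e^{2h}$, which is the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:no}]
By symmetry we may assume that $h\ge0$. Let $m(\beta,h)=2p-1$ be the magnetization of the plus state. By Theorem~\ref{thm:necessary}, a color representation can exist only if
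\begin{equation}\label{eq:mbound}
m(\beta,h)\le2he^{4d\beta}.
\end{equation}
If $\beta>\beta_c$, then $m(\beta,h)\ge m(\beta,0)>0$, so \eqref{eq:mbound} fails for $h=0$ and for all small $h$.

The zero field susceptibility $\chi(\beta)$ tends to infinity as $\beta\uparrow\beta_c$ (see~\cite{simon,abf}). Choose $\beta_1<\beta_c$ with $\chi(\beta_1)>2e^{4d\beta_c}$, and let $\beta\in[\beta_1,\beta_c]$. By Griffiths' inequalities, $m(\beta,h)$ is at least the magnetization at the origin in any box with free boundary conditions and parameters $(\beta_1,h)$. Differentiating the latter at $h=0$, and then letting the box grow, gives $\liminf_{h\downarrow0}m(\beta,h)/h\ge\chi(\beta_1)$. Hence \eqref{eq:mbound} fails for all small $h>0$.
\end{proof}

\section{Color representations for small $\beta$}\label{sec:smallbeta}

In this section and the next, $G$, $p$ and $\beta$ are as in Theorem~\ref{thm:finite}. When $p=1/2$, the random cluster model is a color representation, so we assume that $p\ne1/2$. Put
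\[
M\coloneqq\ell+1,\qquad K\coloneqq96M(M+1).
\]

\subsection{A formal solution}

Define $v>0$ by $(1+v/p)(1+v/q)=e^{4\beta}$. For small $\beta$ we have $v\le2\beta$. Up to factors depending on one spin each, $1+vc_{xy}$ is the Ising weight of the edge $\{x,y\}$.

For $\omega\subseteq E$, let $J_\omega\in\cR(V(\omega))$ be $(1+v)^{|\omega|}$ times the density of the Ising model on $(V,\omega)$ with marginals $p$. Let
\[
\tilde J_\omega\coloneqq\sum_{\omega'\subseteq\omega}(-1)^{|\omega\setminus\omega'|}J_{\omega'}.
\]
For a single edge, $J_e=1+vc_e$ and $\tilde J_e=vc_e$. Suppose that $\omega_1$ and $\omega_2$ have at most one common vertex. Then the product of the two densities is a probability density of Ising form with marginals $p$. By uniqueness of the fields, $J_{\omega_1\cup\omega_2}=J_{\omega_1}J_{\omega_2}$. Hence $\tilde J_\omega$ factorizes over the blocks of $\omega$, and M\"obius inversion gives
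\begin{equation}\label{eq:blocks}
J_E=\sum_{\omega\subseteq E}\ \prod_{H\text{ block of }\omega}\tilde J_H .
\end{equation}
By Lemmas~\ref{lem:analytic} and~\ref{lem:cone}, for every $2$-connected $H$ we can write
\begin{equation}\label{eq:split}
v^{-|H|}\tilde J_H=\begin{cases}g_H+\sum_\pi a_{H,\pi}c_\pi&\text{if }|H|<K,\\ g_H&\text{if }|H|\ge K,\end{cases}
\end{equation}
with $\|g_H\|\le C^{|H|}$. Here $\pi$ ranges over \emph{all} partitions of $V(H)$, and $1\le a_{H,\pi}\le C$. Moreover, if $|H|<K$, then $g_H$ is a linear combination of the functions $c_F$, for forests $F\subseteq H$, with coefficients bounded by $C$.

We keep track of such terms by means of four kinds of \emph{cells}. Each cell has a graph, a function, a cost and a weight.

\begin{center}
\begin{tabular}{lllll}
\toprule
Cell&Graph&Function&Cost&Weight\\
\midrule
bond&an edge $e$&$c_e$&$1$&$v$\\
jump&a path $x,y,z$&$c_{xz}$&$M$&$v^M$\\
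patch $(H,\pi)$&$H$ $2$-connected, $|H|<K$&$c_\pi$&$|H|$&$a_{H,\pi}v^{|H|}$\\
remainder&$H$ $2$-connected&$g_H$&$|H|$&$v^{|H|}$\\
\bottomrule
\end{tabular}
\end{center}

For a set $X$ of cells, let $\varphi_X$ be the product of the functions, $w(X)$ the product of the weights, and $\cost(X)$ the sum of the costs. We call $X$ a \emph{configuration} if the graphs of its cells are edge-disjoint and each cycle in their union is contained in a single cell. With this notation, \eqref{eq:blocks} and \eqref{eq:split} become
\begin{equation}\label{eq:initial}
J_E=\sum_{X\text{ configuration without jumps}}w(X)\varphi_X.
\end{equation}

The cells of a configuration $X$ can be listed so that each one meets the union of the earlier ones in at most one vertex. By \eqref{eq:product}, if their graphs lie in $\Gamma$, then $\varphi_X\in\cR(V(\Gamma))$ and $\|\varphi_X\|\le C^{|\Gamma|}$. By \eqref{eq:glue}, if $X$ contains no remainder, then $\varphi_X=c_\pi$ for some partition $\pi$.

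\subsection{Rewriting the formal solution}

The \emph{envelope} of a jump is a fixed cycle of length at most $\ell$ containing its two edges. The envelope of any other cell is its graph. For a set $X$ of cells, let $\hat X$ be the union of the envelopes. A $2$-connected subgraph $D$ of $G$ is \emph{dense} for $X$ if
\[
|D|\ge K\bigl(1+|D\setminus\hat X|\bigr).
\]
It is a \emph{trigger} for $X$ if it is dense, or if it is the envelope of a jump or a remainder in $X$. This property depends only on the cells whose envelopes meet $D$. A configuration without triggers is called \emph{reduced}. Such a configuration consists of bonds and patches only.

Fix a total order on the $2$-connected subgraphs of $G$ in which subgraphs with fewer edges come first. Let $X$ be a configuration which is not reduced. Let $D$ be its first trigger, and let $\Gamma$ be the block of $\hat X\cup D$ containing $D$. Let $I$ be the set of cells of $X$ whose envelopes lie in $\Gamma$. Every envelope lies in a single block, so $\Gamma=D\cup\hat I$.

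\begin{lemma}\label{lem:step}
There are coefficients $\alpha(\Gamma,I,O)$, depending on $X$ only through $\Gamma$ and $I$, such that
\[
\varphi_I=\sum_O\alpha(\Gamma,I,O)\varphi_O,\qquad|\alpha(\Gamma,I,O)|\le C^{|\Gamma|}.
\]
The sum is over configurations $O$ with graphs in $\Gamma$ and $\cost(O)\le\cost(I)-|\Gamma|/K$.
\end{lemma}

\begin{proof}
Suppose first that $\Gamma$ is dense. Then $|\Gamma|\ge K$ and $\cost(I)\ge|\hat I|\ge(1-1/K)|\Gamma|$. Applying Lemma~\ref{lem:margin} to $\varphi_I$ gives configurations $O$ with
\[
\cost(I)-\cost(O)\ge\Bigl(\frac1{48M}-\frac{M+1}K\Bigr)|\Gamma|\ge\frac{|\Gamma|}K.
\]

Suppose next that $\Gamma$ is not dense. Since $\Gamma\setminus\hat X=D\setminus\hat X$, the graph $D$ is not dense either. So $D$ is the envelope of a jump or a remainder in $I$. Hence $\Gamma=\hat I$ and $|\Gamma|<K$, and it suffices to lower the cost by one.

If $I$ contains a jump, then $\cost(I)\ge|\Gamma|+1$, because $M>\ell$. By Lemma~\ref{lem:margin}, $\varphi_I$ is a combination of the functions $c_\pi$, for partitions $\pi$ of $V(\Gamma)$, with coefficients bounded by $C$. We let each $O$ be a single patch $(\Gamma,\pi)$, of cost $|\Gamma|$.

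If $I$ contains no jump, then it consists of one remainder, since $\Gamma$ is $2$-connected. Then $\varphi_I=g_\Gamma$ is a combination of the functions $c_F$, for forests $F\subseteq\Gamma$. We let $O$ be the set of bonds on $F$, of cost at most $|\Gamma|-1$.
\end{proof}

Fix these coefficients once and for all. Since $\Gamma$ is a block, each $(X\setminus I)\cup O$ is again a configuration. We replace $\varphi_X$ in \eqref{eq:initial} by $\sum_O\alpha(\Gamma,I,O)\varphi_{(X\setminus I)\cup O}$, and repeat. The cost decreases each time, so the procedure ends with an identity
\begin{equation}\label{eq:final}
J_E=\sum_{X\text{ reduced}}W(X)\varphi_X .
\end{equation}

\begin{proposition}\label{prop:positive}
If $A$ is large enough, then $W(X)>0$ for every reduced $X$.
\end{proposition}

\subsection{Non-negativity}

In this subsection we prove Proposition~\ref{prop:positive}. Fix a reduced configuration $X$.

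A \emph{step} is a quadruple $\tau=(D,\Gamma,I,O)$ which arises as above from some configuration, and for which $\alpha(\Gamma,I,O)\ne0$. There are at most $C^{|\Gamma|}$ steps with a given $\Gamma$. By Lemma~\ref{lem:step},
\begin{equation}\label{eq:eps}
\varepsilon(\tau)\coloneqq\alpha(\Gamma,I,O)\frac{w(I)}{w(O)}\qquad\text{satisfies}\qquad|\varepsilon(\tau)|\le\bigl(Cv^{1/K}\bigr)^{|\Gamma|}.
\end{equation}
The graph $\Gamma^+\coloneqq\Gamma\cup\hat O$ is connected, has at most $\ell|\Gamma|$ edges, and contains the envelopes of all cells in $I\cup O$. For a collection $P$ of steps, put
\[
P^+\coloneqq\bigcup\Gamma^+,\qquad\|P\|\coloneqq\sum|\Gamma|,\qquad r(P)\coloneqq\max|\Gamma|,\qquad\varepsilon(P)\coloneqq\prod\varepsilon(\tau).
\]

Given a sequence $P=(\tau_1,\dots,\tau_N)$ of steps, with $N\ge0$, undo them from the end. That is, define $X_N\coloneqq X$ and $X_{t-1}\coloneqq(X_t\setminus O_t)\cup I_t$. Consider the following conditions.
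\begin{enumerate}[(H1)]
\item For all $t$, we have $O_t\subseteq X_t$ and $I_t\cap(X_t\setminus O_t)=\emptyset$. Moreover, $X_0$ contains no jump.
\item For all $t$, the first trigger for $X_{t-1}$ is $D_t$.
\item For all $t$, no path in the union of the envelopes of $X_t\setminus O_t$ joins two distinct vertices of $\Gamma_t$.
\end{enumerate}
These conditions hold for every run of the rewriting procedure which starts at a term of \eqref{eq:initial} and ends at $X$. Conversely, suppose that they hold. By (H3) and backward induction, each $X_{t-1}$ is a configuration. Also by (H3), $\Gamma_t$ is a block of $\hat X_{t-1}\cup D_t$, and $I_t$ is the set of cells with envelope in this block. So $P$ is such a run. Call $P$ a \emph{history} if it satisfies (H1) and (H2). Then
\begin{equation}\label{eq:histories}
\frac{W(X)}{w(X)}=\sum_{P\text{ history}}\varepsilon(P)\,\mathbf 1\{P\text{ satisfies (H3)}\}.
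\end{equation}

We first split histories into independent parts. Two collections of steps $P$ and $Q$ are \emph{close} if
\[
\operatorname{dist}(P^+,Q^+)\le\min\{r(P),r(Q)\}.
\]
This relation is preserved when $P$ or $Q$ is enlarged. Given a sequence of steps, start with one group for each step, and merge close groups for as long as possible. The result is the finest partition of the steps into groups no two of which are close, so it does not depend on the order of the merges. A \emph{piece} is a history whose steps form exactly one group.

\begin{lemma}\label{lem:pieces}
Splitting into groups is a bijection between histories and sets of pieces no two of which are close.
\end{lemma}

\begin{proof}
Let $P_1,\dots,P_k$ be sequences of steps, no two of which are close. We show that if some interleaving of them is a history, then each $P_j$ is a history. We also show that if each $P_j$ is a history, then exactly one interleaving is a history. The graphs $P_j^+$ are vertex-disjoint, so (H1) holds for an interleaving if and only if it holds for each $P_j$. It remains to consider (H2).

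Fix a time in an interleaving. Call $j$ \emph{active} if some step of $P_j$ is still to be performed, and let $D^j$ be the trigger of the next such step. Let $Y$ be the current set of cells. Let $Y^j$ be the set obtained from $X$ by undoing only the remaining steps of $P_j$. Let $r$ be the minimum of $r(P_j)$ over the active $j$.

A connected subgraph with at most $r$ edges meets $P_j^+$ for at most one active $j$. Since $X$ has no triggers, we obtain the following.
\begin{itemize}
\item[$(*)$] A subgraph $D$ with $|D|\le r$ is a trigger for $Y$ if and only if it is a trigger for $Y^j$ for some active $j$. In that case, $j$ is the unique active index such that $D$ meets $P_j^+$.
\end{itemize}

Suppose that each $P_j$ is a history. Then $D^j$ is the first trigger for $Y^j$, and $|D^j|\le r(P_j)$. The first of the graphs $D^j$ thus has at most $r$ edges, and by $(*)$ it is the first trigger for $Y$. So at each time, exactly one choice of the next step satisfies (H2).

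Conversely, suppose that the interleaving is a history. Choose an active $j$ with $r(P_j)=r$. The graph $D^j$ is a trigger when its step is performed, and no cell whose envelope meets $D^j$ changes before then. So $D^j$ is already a trigger for $Y$, and the first trigger for $Y$ has at most $r$ edges. If the current step belongs to $P_i$, this first trigger is $D^i$. By $(*)$, $D^i$ is also the first trigger for $Y^i$. Hence each $P_i$ is a history.
\end{proof}

From now on we identify a history with its set of pieces. We next expand the indicator of (H3). Say that a cell is \emph{involved} in a history $P$ if it belongs to some $I_t\cup O_t$. Every cell of $X_t$ is involved or belongs to $X$. For $X'\subseteq X$, let $\kappa(P,X')$ be the indicator that (H3) holds when paths may use only the cells which are involved or belong to $X'$. Put
\[
\tilde\kappa(P,X')\coloneqq\sum_{X''\subseteq X'}(-1)^{|X'\setminus X''|}\kappa(P,X'').
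\]
Then $|\tilde\kappa(P,X')|\le2^{|X'|}$, and the indicator in \eqref{eq:histories} equals $\kappa(P,X)=\sum_{X'\subseteq X}\tilde\kappa(P,X')$.

The next lemma is the reason for removing dense subgraphs.

\begin{lemma}\label{lem:size}
If $\tilde\kappa(P,X')\ne0$, then the cells of $X'$ have at most $2K\ell\|P\|$ edges in total.
\end{lemma}

\begin{proof}
Consider a cell of $X'$. Removing it changes $\kappa(P,X'')$ for some $X''\subseteq X'$. So for some $t$, one of its edges lies on a path in $\hat X\cup P^+$ which joins two distinct vertices of $\Gamma_t$ and has no other vertex in $\Gamma_t$. The cell is therefore contained in the block $B$ of $\hat X\cup P^+$ which contains $\Gamma_t$. Since $X$ is reduced, $B$ is not dense for $X$, and hence
\[
|B|<K\bigl(1+|B\setminus\hat X|\bigr)\le2K|B\cap P^+|.
\]
Now sum over these blocks, which are edge-disjoint, and use that $|P^+|\le\ell\|P\|$.
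\end{proof}

Regard a pair $(P,X')$ as a collection of pieces and cells. Link two of its members if they share a vertex, where the vertices of a piece $Q$ are those of $Q^+$. A path which uses the available cells stays within one connected component of this structure. By Lemma~\ref{lem:pieces}, the steps in each component occur in the same order as they would if the other components were absent. Hence $\kappa$, and thus also $\tilde\kappa$, factorizes over the components.

A \emph{polymer} is a nonempty connected pair $\gamma=(P,X')$ with $\tilde\kappa(P,X')\ne0$. By Lemma~\ref{lem:size}, $P$ is then nonempty. Let $V(\gamma)$ be the set of vertices of $\gamma$, and put
\[
\|\gamma\|\coloneqq\|P\|,\qquad z(\gamma)\coloneqq\tilde\kappa(P,X')\,\varepsilon(P).
\]
Two polymers are compatible if they share no vertex and no piece of one is close to a piece of the other. Now \eqref{eq:histories} reads
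\begin{equation}\label{eq:gas}
\frac{W(X)}{w(X)}=\sum_{\{\gamma_i\}\text{ compatible}}\ \prod_iz(\gamma_i).
\end{equation}

\begin{lemma}\label{lem:count}
For every polymer $\gamma$, the set $V(\gamma)$ is contained in a connected set of at most $C\|\gamma\|$ vertices. For each $x\in V$ and $k\ge1$, there are at most $C^k$ polymers with $x\in V(\gamma)$ and $\|\gamma\|=k$.
\end{lemma}

\begin{proof}
Consider the merges which form a piece. Give each group a \emph{leader}, which is a step with maximal $|\Gamma|$. When groups $P$ and $Q$ with $r(Q)\le r(P)$ merge, join them by a path of length at most $r(Q)$. Charge this path to the leader of $Q$, and keep the leader of $P$. Each step is charged at most once, so the added paths have total length at most the size $\|\cdot\|$ of the piece. Together with Lemma~\ref{lem:size}, this proves the first claim.

For the second claim, there are at most $C^k$ choices of the connected set $U\ni x$, and then at most $C^k$ choices of $X'$. It remains to count the histories $P$ inside $U$ with $\|P\|=k$.

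For each $D$, list in order the steps of $P$ whose trigger is $D$. These lists determine $X_0$, since by (H1) its indicator function is $\mathbf 1_X+\sum_t(\mathbf 1_{I_t}-\mathbf 1_{O_t})$. By (H2), they then determine $P$, one step at a time. Choose $C_1\le C$ such that, for each vertex, the sum of $C_1^{-|\Gamma|}$ over all steps whose $\Gamma$ contains that vertex is at most $1/2$. Let $y_D$ be the sum of $C_1^{-|\Gamma|}$ over the steps with trigger $D$. Summing over all lists gives
\[
\sum_{P\text{ inside }U}C_1^{-\|P\|}\le\prod_{D\colon V(D)\subseteq U}(1-y_D)^{-1}\le e^{|U|}.
\]
So there are at most $C_1^ke^{|U|}\le C^k$ such histories.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
By \eqref{eq:eps} and Lemma~\ref{lem:size}, we have $|z(\gamma)|\le(Cv^{1/K})^{\|\gamma\|}$. If $\gamma'\not\sim\gamma$, then $\gamma'$ has a vertex within distance $\|\gamma'\|$ of $V(\gamma)$. Lemma~\ref{lem:count} therefore gives
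\[
\sum_{\gamma'\not\sim\gamma}|z(\gamma')|e^{\|\gamma'\|}\le C\|\gamma\|\sum_{k\ge1}\Delta^{k+1}\bigl(Cv^{1/K}\bigr)^k.
\]
Since $v\le2\delta^A$, this is at most $\|\gamma\|$ when $A$ is large in terms of $\Delta$ and $\ell$. Thus \eqref{eq:kp} holds with $a(\gamma)=\|\gamma\|$, and \eqref{eq:gas} is positive.
\end{proof}

\subsection{Proofs of the existence theorems}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
For reduced $X$, we have $\varphi_X=c_{\pi(X)}$ for a partition $\pi(X)$ of $V$. Define
\[
\mu(\pi)\coloneqq(1+v)^{-|E|}\sum_{X\text{ reduced}\colon\pi(X)=\pi}W(X).
\]
By Proposition~\ref{prop:positive}, $\mu$ is non-negative. By \eqref{eq:final}, $\sum_\pi\mu(\pi)c_\pi$ is the density of the Ising model with marginals $p$. Integrating this identity shows that $\mu$ has total mass one, so $\mu$ is a color representation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
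For $L\ge4$, the torus $(\Z/L\Z)^d$ satisfies the assumptions of Theorem~\ref{thm:finite} with $\Delta=2d$ and $\ell=6$. The Ising model $\nu_L$ on the torus with constant field $h$ has equal marginals $p_L$. If $\beta\le1$, then $p_L\in[\delta,1-\delta]$ with $\delta\coloneqq e^{-2|h|-4d}/2$. Hence, for a suitable $A$, the assumption $\beta\le e^{-A(1+|h|)}$ implies that $\nu_L=\Phi_{p_L}(\mu_L)$ for some $\mu_L$. By averaging, we can assume that $\mu_L$ is translation invariant.

As $L\to\infty$, the measure $\nu_L$ converges locally to $\nu_{d,\beta,h}$, and $p_L$ converges to some $p$. By compactness, $\mu_L$ converges locally along a subsequence to a translation invariant measure $\mu$ on the partitions of $\Z^d$. The restriction of $\Phi_p(\mu)$ to a finite set depends continuously on $p$ and on the restriction of $\mu$ to that set. Hence $\Phi_p(\mu)=\nu_{d,\beta,h}$.
\end{proof}

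\section{Technical lemmas}\label{sec:technical}

We now prove the estimates and identities used in Section~\ref{sec:smallbeta}.

\begin{lemma}\label{lem:analytic}
If $A$ is large enough, then $\|\tilde J_H\|\le(Cv)^{|H|}$ for every $2$-connected $H$.
\end{lemma}

\begin{proof}
Treat $s$ as a complex parameter with $|s|\le1/\delta$. We work in the commutative algebra generated by $(\xi_x)_{x\in V(H)}$ subject to \eqref{eq:square}. It has the basis $(\xi_B)$, and we let $\E$ denote the coefficient of $1$. For complex $\mathbf v=(v_e)$ and $\eta=(\eta_x)$, put
\[
R\coloneqq\prod_{e\in H}(1+v_ec_e)\prod_{x\in V(H)}(1+\eta_x\xi_x),\qquad Z\coloneqq\E R.
\]
Expand the product, and group the chosen factors into connected components. This writes $Z$ as a polymer partition function, in which a component with $k$ factors has weight at most $(C\max\{\|\mathbf v\|_\infty,\|\eta\|_\infty\})^k$. By \eqref{eq:kp}, there is $r=1/C<\delta$ such that $Z\ne0$ when all variables have modulus at most $2r$. Since $Z$ is affine in each variable and equals $1$ at the origin, $|Z|\ge2^{-2|H|}$ when all variables have modulus at most $r$.

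Write $Z=Z|_{\eta_x=0}\,(1+\eta_xa_x)$, where $a_x$ does not depend on $\eta_x$. On the polydisc of radius $2r$, the function $a_x$ is analytic and $|a_x|\le1/(2r)$. It vanishes when $\mathbf v=0$, so $|a_x|\le\|\mathbf v\|_\infty/(4r^2)$ by the Schwarz lemma. By \eqref{eq:square},
\[
\E[\xi_xR]=Z|_{\eta_x=0}\,\bigl(a_x+\eta_x(1+sa_x)\bigr).
\]
For $\|\mathbf v\|_\infty\le1/C$, the map $\eta\mapsto(-a_x/(1+sa_x))_x$ sends the polydisc of radius $2r$ into that of radius $r/2$. By Cauchy's estimate, it is a contraction on the polydisc of radius $r$. Its fixed point is analytic in $(s,\mathbf v)$, and there $\E[\xi_xR]=0$ for all $x$.

Let $J(\mathbf v)\coloneqq\prod_e(1+v_e)\,R/Z$, evaluated at the fixed point. Its coefficients are analytic and bounded by $C^{|H|}$. For the true value of $s$ and $\mathbf v=v\mathbf 1_\omega$, the fixed point is real and all factors of $R$ are positive. So $J(v\mathbf 1_\omega)=J_\omega$, by uniqueness of the fields.

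The function $\sum_{\omega\subseteq H}(-1)^{|H\setminus\omega|}J(\mathbf v\mathbf 1_\omega)$ vanishes whenever some $v_e$ is zero. By the Schwarz lemma in each $v_e$, its coefficients are at most $C^{|H|}\prod_e|v_e|$. Finally, the construction is invariant under $(s,\eta,\xi)\mapsto(-s,-\eta,-\xi)$. Hence, for odd $|B|$, the coefficient of $\xi_B$ is an odd function of $s$. The Schwarz lemma in $s$ then gives the extra factor $|s|$ needed for the basis $(\psi_B)$.
\end{proof}

The remaining lemmas are algebraic. By \eqref{eq:square},
\begin{equation}\label{eq:move}
\xi_x=u_{xy}(\xi_y-s)\qquad\text{and}\qquad s\xi_x\xi_y\xi_z=u_{xy}u_{yz}-u_{xz}.
\end{equation}
Consider a path with vertices labeled $0,\dots,L$, and let $u_{[i,j]}$ be the product of $u_e$ over the edges between $i$ and $j$. Telescoping $\prod_{0<k<L}\xi_k^2-1$ gives the first identity below, and iterating \eqref{eq:move} gives the second:
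\begin{align}
u_{0L}&=u_{[0,L]}-\sum_{0<k<L}s\,\xi_L\,u_{[0,k]},\label{eq:pair}\\
\xi_L&=\xi_j\,u_{[j,L]}-s\sum_{j\le i<L}u_{[i,L]}.\label{eq:transport}
\end{align}

For a tree $T$, let $d_3(T)$ be the sum of those of its degrees which are at least three.

\begin{lemma}\label{lem:tree}
Let $T\subseteq G$ be a tree, and fix an order in which its vertices can be removed one leaf at a time. Let $B\subseteq V(T)$ with $|B|\ge2$.
\begin{enumerate}[(i)]
\item The function $\psi_B$ is a linear combination of products $u_{ab}\prod_{e\in F}u_e$. Here $a\ne b$ belong to one of the subtrees $T'$ obtained during the removal, and $F\subseteq T\setminus T'$.
\item The function $\psi_B$ is a linear combination of functions $\varphi_O$. Here $O$ is a configuration in $T$ consisting of bonds and at most one jump, which uses at most
\[
|T|-\max\{0,\ (|B|-3)/2-d_3(T)\}
\]
edges.
\end{enumerate}
In both cases, the absolute values of the coefficients sum to at most $C^{|T|}$.
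\end{lemma}

\begin{proof}
As long as $|B|\ge3$, consider the next leaf $x$ and its neighbor $y$. If $x\notin B$, simply remove $x$. Otherwise, \eqref{eq:move} gives
\[
\psi_B=\begin{cases}
u_{xy}\bigl(\psi_{(B\setminus\{x\})\cup\{y\}}-\theta\,\psi_{B\setminus\{x\}}\bigr)&\text{if }y\notin B,\\
u_{xy}\,\psi_{B\setminus\{x,y\}}&\text{if }y\in B\text{ and }|B|\ge4,\\
u_{xy}u_{yz}-u_{xz}&\text{if }B=\{x,y,z\},
\end{cases}
\]
where $\theta=1$ if $|B|$ is even and $\theta=s^2$ if $|B|$ is odd. In the first two cases, remove $x$ and continue with the new sets. This proves (i).

Follow one term of this expansion. Before the current set has at most three points, its size drops at least $(|B|-3)/2$ times. At most $d_3(T)$ of these drops occur when $y$ has degree at least three in $T$. After any other drop, $y$ is a leaf of the remaining tree and is not in the current set. It never enters this set again, since the set always has at least two points. So the remaining edge at $y$ belongs neither to $F$ nor to the final path from $a$ to $b$. Different drops give different such edges.

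Now apply \eqref{eq:pair} to the path from $a$ to $b$. In the $k$th summand, use \eqref{eq:transport} with $j=k+1$, followed by
\[
s\,\xi_{k+1}u_{[k-1,k]}=u_{[k-1,k+1]}-u_{k-1,k+1}.
\]
This writes $u_{ab}$ as a combination of products of $u_e$ over edges of the path. In each product, at most one pair of consecutive edges is replaced by a factor $u_{k-1,k+1}$. All coefficients are polynomials in $s$, and their absolute values sum to at most $CL^2$. Substituting $u_{xy}=c_{xy}-1$ in every factor proves (ii).
\end{proof}

\begin{lemma}\label{lem:margin}
Let $\Gamma\subseteq G$ be $2$-connected and let $f\in\cR(V(\Gamma))$. Then $f=\sum_O\alpha_O\varphi_O$ with $\sum_O|\alpha_O|\le C^{|\Gamma|}\|f\|$, where $O$ ranges over the configurations of bonds and jumps in $\Gamma$ with
\[
\cost(O)\le\Bigl(1-\frac1{48M}\Bigr)|\Gamma|+M .
\]
\end{lemma}

\begin{proof}
It suffices to consider $f=\psi_B$ with $|B|\ge2$. Let $m\coloneqq|\Gamma|$ and $n\coloneqq|V(\Gamma)|$.

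Suppose first that $|B|\ge m/(4M)$, and let $T$ be a spanning tree of $\Gamma$. All degrees in $\Gamma$ are at least two, so
\[
d_3(T)\le3\sum_x(\deg_\Gamma x-2)=6(m-n).
\]
By Lemma~\ref{lem:tree}(ii) and the inequality $\max\{0,t\}\ge t/6$, we can achieve a cost of at most
\[
n-1-\frac16\Bigl(\frac{|B|-3}2-6(m-n)\Bigr)+M\le m-\frac{|B|}{12}+M,
\]
which is sufficient.

Suppose next that $|B|<m/(4M)$. For a vertex set $B'$ of even size, let $S(B')$ be uniformly distributed among the subgraphs of $\Gamma$ whose set of odd degree vertices is $B'$. These subgraphs form a coset of the cycle space. Every edge lies on a cycle, and hence belongs to $S(B')$ with probability $1/2$.

If $|B|$ is even, let $S\coloneqq S(B)$. If $|B|$ is odd, pick distinct $x,y\in B$, and let $S$ be the union of independent copies of $S(B\setminus\{x\})$ and $S(B\setminus\{y\})$. In both cases, some outcome has $|S|\le3m/4$. The components of $S$ split $B$ into sets $B_i$ with $|B_i|\ge2$, at most one of which has odd size. Hence $\psi_B=\prod_i\psi_{B_i}$. Applying Lemma~\ref{lem:tree}(ii) to a spanning tree of each component which meets $B$ gives a cost of at most $3m/4+M|B|/2\le7m/8$.
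\end{proof}

The last two lemmas show that, on a $2$-connected graph, partitions with disconnected elements never need to have negative coefficients.

\begin{lemma}\label{lem:cycle}
On a cycle with vertices $1,\dots,L$, where $L\ge3$, the function $\sum_{a<b}u_{ab}$ is a linear combination of the functions $c_F$, where $F$ ranges over the proper subsets of the edges. The coefficients are polynomials in $s$ which depend only on $L$.
\end{lemma}

\begin{proof}
Write $\equiv$ for equality up to such a combination. Let $u_{[a,b]}$ refer to the positively oriented arc from $a$ to $b$. For $k$ in the interior of this arc, put $t(a,k,b)\coloneqq s\,\xi_k\,u_{[a,b]}$.

We can use \eqref{eq:transport} to move $\xi_b$ either backwards to $k$ or forwards to $a$. This gives
\[
t(a,k,b)\equiv s\,\xi_b\,u_{[a,k]}\equiv t(b,a,k).
\]
So, modulo $\equiv$, the function $t$ is invariant under cyclic shifts of its arguments. By \eqref{eq:pair}, we have $u_{ab}\equiv-\sum_kt(a,k,b)$ for every ordered pair $(a,b)$, where $k$ runs over the interior of the arc.

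Let $\Sigma_2\coloneqq\sum_{a<b}u_{ab}$ and $\Sigma_3\coloneqq\sum_{a<k<b}t(a,k,b)$. Summing over the pairs with $a<b$ counts each triple once, so $\Sigma_2\equiv-\Sigma_3$. Summing over the pairs with $a>b$ counts each triple twice, so $\Sigma_2\equiv-2\Sigma_3$. Hence $\Sigma_2\equiv0$.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $H$ be $2$-connected with $|H|<K$, and let $f\in\cR(V(H))$ satisfy $\|f\|\le C$. Then
\[
f=\sum_\pi a_\pi c_\pi+\sum_Fb_Fc_F,\qquad1\le a_\pi\le C,\quad|b_F|\le C,
\]
where $\pi$ ranges over all partitions of $V(H)$ and $F$ over the forests in $H$.
\end{lemma}

\begin{proof}
Call a function \emph{good} if it has such an expansion with $0\le a_\pi\le C$. It suffices to show that $\psi_B$ and $-\psi_B$ are good whenever $|B|\ge2$. Indeed, then $f-\sum_\pi c_\pi$ is good, which is the claim.

Take an ear decomposition of $H$ which starts with a cycle. List the vertices as $x_1,x_2,\dots$, by going around this cycle and then along each ear in turn. Let $T$ be the spanning tree obtained by deleting the last edge of the cycle and of each ear. Remove the vertices in reverse order, apply Lemma~\ref{lem:tree}(i), and substitute $u_e=c_e-1$. It remains to show that $\pm u_{ab}c_F$ is good when $a,b\in\{x_1,\dots,x_j\}$ and $F$ consists of edges of $T$ joining vertices $x_i$, $i>j$, to their parents.

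We have $u_{ab}c_F=c_{ab}c_F-c_F$, which is good by \eqref{eq:glue}. If $j=2$, then $\{a,b\}$ is an edge, so $-u_{ab}c_F$ is good as well.

Let $j\ge3$, and let $H'$ be the union of the cycle and the ears up to and including the one which introduces $x_j$. Contracting $F$ does not identify any two of $x_1,\dots,x_j$. Its only effect on $H'$ is to shorten the last ear, or the initial cycle, beyond $x_j$. So the image of $H'$ is $2$-connected, and $a$ and $b$ lie on a common cycle of $H/F$. Apply Lemma~\ref{lem:cycle} to this cycle, and multiply by $c_F$, which vanishes unless $\sigma$ is constant on the components of $F$. We find that $-u_{ab}c_F$ is the sum of $c_{a'b'}c_F$ over the other pairs $\{a',b'\}$ on the cycle, plus a linear combination of functions $c_{F'}$ with $F'$ a forest in $H$. By \eqref{eq:glue}, each $c_{a'b'}c_F$ is of the form $c_\pi$. Since $|H|<K$, all coefficients are bounded by $C$. Hence $-u_{ab}c_F$ is good.
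\end{proof}

\end{document}
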